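\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Dn}{\mathrm D_{2n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Circ}{Circ}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGaL}{P\Gamma L}

\begin{document}

\title{Isomorphisms of Cayley digraphs of dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muzychuk solved the isomorphism problem for Cayley digraphs of cyclic groups by means of generalized multipliers. For the dihedral group $\Dn$ of order $2n$, Kov\'acs and Somlai recently settled the case where $n$ is odd and square-free, in which group automorphisms suffice.

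We determine all $n\ge3$ for which Muzychuk's solution carries over to $\Dn$. Isomorphism of Cayley digraphs of $\Dn$ reduces, after translating the reflections, to isomorphism of coloured circulants if and only if $n$ is odd and no prime $r$ with $r^2\mid n$ divides $p-1$ for a prime $p\mid n$. This solves the isomorphism problem explicitly for these $n$, in particular for all odd prime powers. For every odd $n$, we show that a Cayley digraph of $\Dn$ without the CI-property is a generalized wreath product. Finally, we construct isomorphic Cayley graphs of dihedral groups of twice odd order whose connection sets are not related by generalized multipliers and translations.
\end{abstract}

\maketitle

\noindent{\footnotesize\textsc{Keywords.} Dihedral group, Cayley digraph, isomorphism problem, generalized multiplier, CI-digraph.}

\section{Introduction}

All groups and digraphs below are finite. For a group $G$ and a set $S\subseteq G\setminus\{1\}$, the \emph{Cayley digraph} $\Cay(G,S)$ has vertex set $G$ and arcs $(g,sg)$ with $g\in G$, $s\in S$. It is a graph when $S=S^{-1}$, and a \emph{circulant} when $G$ is cyclic. The right multiplications $R(g)$ form a regular group $R(G)$ of automorphisms, and the digraph is \emph{normal} if $R(G)$ is normal in its automorphism group. It is a \emph{CI-digraph} if $\Cay(G,S)\cong\Cay(G,T)$ always implies $T=S^\alpha$ for some $\alpha\in\Aut(G)$. A \emph{DCI-group} is a group all of whose Cayley digraphs are CI-digraphs.

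The question behind these notions is how to decide from $S$ and $T$ whether $\Cay(G,S)\cong\Cay(G,T)$. For cyclic groups, where it was raised by \'Ad\'am~\cite{Ad}, Muzychuk answered it in two stages. He first classified the cyclic DCI-groups~\cite{M95,M97}. He then solved the problem for the remaining cyclic groups~\cite{M04}, using the following maps. A \emph{generalized multiplier} of $\ZZ_{p^k}$, for a prime $p$, is a permutation
\[
\sum_{i=0}^{k-1}x_ip^i\longmapsto\sum_{i=0}^{k-1}m_ix_ip^i\qquad(0\le x_i<p),
\]
where $m_0,\dots,m_{k-1}$ are integers coprime to $p$. A generalized multiplier of $\ZZ_n$ acts in this way on each factor of $\ZZ_n=\prod_p\ZZ_{p^{k_p}}$. Isomorphic circulants, coloured or not, are always isomorphic by a generalized multiplier, taken from a short list that can be read off the connection set.

For dihedral groups the first stage is now complete. Babai~\cite{Babai} dealt with order $2p$, and Dobson, Muzychuk and Spiga~\cite{DMS} restricted the Sylow subgroups of generalised dihedral CI-groups. Xie, Feng and Zhou~\cite{XFZ} proved that all normal Cayley digraphs of $\Dn$ are CI-digraphs exactly when $n$ is odd or $n=2,4$. They conjectured that for $n\geq 3$ the group $\Dn$ is a DCI-group exactly when $n$ is odd and square-free. After work of Morris~\cite{Morris}, this was proved by Kov\'acs and Somlai~\cite{KS}, and a second proof is due to Dobson and Morris~\cite{DM}. For other $n$, explicit isomorphism criteria appear to be known only for special connection sets; see for example \cite{DR,KK}. This paper concerns the second stage.

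Let $\Dn=\langle a,b\mid a^n=b^2=1,\ bab=a^{-1}\rangle$. We write $(e,x)$ for $b^ea^x$, where $e\in\{0,1\}$ and $x\in\ZZ_n$. For $S\subseteq\Dn$ put $S_e=\{x\mid(e,x)\in S\}$. The arcs of $\Cay(\Dn,S)$ are
\begin{equation}\label{arcs}
\begin{aligned}
&(0,x)\to(0,y)\ \text{ and }\ (1,y)\to(1,x)&&\text{for } y-x\in S_0,\\
&(0,x)\to(1,y)\ \text{ and }\ (1,y)\to(0,x)&&\text{for } y-x\in S_1.
\end{aligned}
\end{equation}
Let $\Circ(S_0,S_1)$ be the coloured circulant on $\ZZ_n$ with the two relations $y-x\in S_0$ and $y-x\in S_1$, loops being allowed. For a permutation $f$ of $\ZZ_n$ and $s,t\in\ZZ_n$, consider the map
\begin{equation}\label{affine}
(0,x)\mapsto(0,f(x)),\qquad(1,x)\mapsto(1,f(x-s)+t).
\end{equation}
By \eqref{arcs}, it is an isomorphism from $\Cay(\Dn,S)$ to $\Cay(\Dn,T)$ if and only if $f$ is an isomorphism from $\Circ(S_0,S_1-s)$ to $\Circ(T_0,T_1-t)$. We call \eqref{affine} a \emph{generalized affine map} when $f$ is a generalized multiplier. If $f$ is multiplication by a unit, it is an automorphism of $\Dn$. Generalized affine maps are examples of \emph{product maps}, by which we mean maps $(e,(x_p)_p)\mapsto(e,(f_{e,p}(x_p))_p)$ with arbitrary permutations $f_{e,p}$ of $\ZZ_{p^{k_p}}$.

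Call $n$ \emph{tame} if $n$ is odd and there are no primes $r$ and $p$ with $r^2\mid n$, $p\mid n$ and $r\mid p-1$. Odd prime powers, odd square-free numbers and the numbers $3^i5^j$ are tame. The least odd number that is not tame is $63$.

\begin{thm}\label{main}
For $n\ge3$ the following are equivalent.
\begin{enumerate}
\item Any two isomorphic Cayley digraphs of $\Dn$ are isomorphic by a generalized affine map.
\item For all $S,T\subseteq\Dn\setminus\{1\}$, we have $\Cay(\Dn,S)\cong\Cay(\Dn,T)$ if and only if $\Circ(S_0,S_1-s)\cong\Circ(T_0,T_1-t)$ for some $s,t\in\ZZ_n$.
\item Any two isomorphic Cayley graphs of $\Dn$ are isomorphic by a product map.
\item $n$ is tame.
\end{enumerate}
\end{thm}

Thus for tame $n$, isomorphism is decided by at most $n^2$ applications of Muzychuk's criterion. For all other $n\geq3$, the problem cannot be split into independent problems for the Sylow subgroups, in contrast with the cyclic case. The method also gives a result for every odd $n$.

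\begin{thm}\label{wreath}
Let $n\geq 3$ be odd, and suppose that $\Gamma=\Cay(\Dn,S)$ is not a CI-digraph. Then both of the following hold.
\begin{enumerate}
\item The order of a vertex stabilizer in $\Aut(\Gamma)$ is divisible by a prime $r$ with $r^2\mid n$.
\item There are subgroups $Z\le U$ of $\Dn$, with $Z\le\langle a\rangle$ of prime order and $\langle a\rangle\not\le U$, such that $S\setminus U$ is a union of cosets of $Z$.
\end{enumerate}
\end{thm}

Part (2) says that $\Gamma$ is a generalized wreath product. The theorem contains the theorem of \cite{KS} and the odd case of the theorem of \cite{XFZ}, as cases (1) and (2) of the next corollary.

\begin{cor}\label{cor}
Let $n\geq 3$ be odd. Then $\Gamma=\Cay(\Dn,S)$ is a CI-digraph in each of the following cases:
\begin{enumerate}
\item $n$ is square-free;
\item $\Gamma$ is normal;
\item $\Gamma$ is connected and $S$ contains no coset of a nontrivial subgroup of $\langle a\rangle$.
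\end{enumerate}
\end{cor}

A generalized affine isomorphism sends $S$ to $T$. One might hope that for every odd $n$ the connection sets of isomorphic digraphs are still related by such a map, even if that map is not an isomorphism. This is false.

\begin{thm}\label{exotic}
Let $r\ge5$ be a prime, let $p_1,p_2,p_3$ be distinct primes congruent to $1$ modulo $r$, and let $n=r^2p_1p_2p_3$. Then there are isomorphic Cayley graphs $\Cay(\Dn,S)$ and $\Cay(\Dn,T)$ such that no generalized affine map sends the set $S$ to the set $T$.
\end{thm}

We do not obtain an explicit isomorphism criterion for all connection sets when $n$ is not tame. Theorems~\ref{main} and~\ref{exotic} show that such a criterion needs maps of a new kind.

The proofs compare regular subgroups, as in \cite{Babai}. The reduction to soluble groups in Lemma~\ref{soluble} adapts an argument of Muzychuk~\cite{M99}, which Kov\'acs and Somlai~\cite{KS} carried over to dihedral groups of square-free order. It is the only step of our main argument that needs the classification of finite simple groups. Grouping vertices by their stabilizers in a normal $p$-subgroup, as in the proof of Theorem~\ref{wreath}, is a familiar device; see \cite{DM,KS}. Polynomial permutations of $\ZZ_{r^2}$ like the one behind Theorem~\ref{exotic} were used for cyclic objects by Huffman, Job and Pless~\cite{HJP}. The main new step is Lemma~\ref{key}.

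Permutations act on the right. For standard group theory we refer to \cite{DH,Huppert,Isaacs}.

\section{Preliminaries}

This section collects the known results that we use, together with two facts on $p$-groups. The first result is needed only to show that (2) implies (4) in Theorem~\ref{main}.

\begin{pro}[\cite{M04}]\label{muz}
If two circulant digraphs on $\ZZ_n$ are isomorphic, then some generalized multiplier is an isomorphism between them.
\end{pro}

The next proposition is read off the classifications of the primitive groups with a regular cyclic subgroup~\cite{Jones,Li} or a regular dihedral subgroup~\cite{Li,SLZ}.

\begin{pro}\label{prim}
Let $Y$ be a primitive group of degree $m>2$ with $4\nmid m$. Suppose that $Y$ has a regular subgroup which is cyclic of odd order or dihedral. Then either $m$ is prime and $Y\le\AGL(1,m)$, or $Y$ is almost simple and its socle is one of the following:
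\begin{enumerate}
\item the alternating group $\mathrm A_m$;
\item $\PSL(d,q)$, where $m=(q^d-1)/(q-1)$ and $Y\le\PGaL(d,q)$;
\item $\PSL(2,11)$ or $\mathrm M_{11}$ with $m=11$, $\mathrm M_{22}$ with $m=22$, or $\mathrm M_{23}$ with $m=23$.
\end{enumerate}
\end{pro}

For a set $\sigma$ of primes, $\sigma'$ is its complement. A \emph{Hall system} of a soluble group $L$ is a family of pairwise permutable Hall $\sigma$-subgroups $L_\sigma$, one for each $\sigma$. It \emph{reduces into} $K\le L$ if $L_\sigma\cap K$ is a Hall $\sigma$-subgroup of $K$ for every $\sigma$. See \cite[Chapter I, \S4]{DH} for the following theorem of P.~Hall.

\begin{pro}\label{hall}
Let $L$ be soluble and $K\le L$. Some Hall system of $L$ reduces into $K$, and all Hall systems of $L$ are conjugate. Hence any given Hall system reduces into some conjugate of $K$.
\end{pro}

Applying Glauberman's lemma \cite[Lemma 3.24]{Isaacs} to the set $\{g\in Q\mid E^g=D\}$, on which $N_Q(D)$ is transitive, gives the next fact.

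\begin{pro}\label{glaub}
Let $H$ act on a $p$-group $Q$, where $p\nmid|H|$. If two $H$-invariant subgroups $D$ and $E$ of $Q$ are conjugate in $Q$, then $E^g=D$ for some $g\in C_Q(H)$.
\end{pro}

\begin{pro}\label{chain}
Let a $p$-group $Q$ act on a set $F$ of size $p^k$, and let $c\in Q$ act as a single cycle.
\begin{enumerate}
\item For $\xi\in F$ and $0\le i\le k$, there is a unique subgroup $Q(\xi,i)$ of index $p^i$ in $Q$ containing $Q_\xi$, and $Q(\xi,i)=Q_\xi\langle c^{p^i}\rangle$. In particular, the orbits of $\langle c^{p^i}\rangle$ are blocks of $Q$ and do not depend on the choice of $c$.
\item The cycle induced by $c$ lies in a unique Sylow $p$-subgroup of $\Sym(F)$.
\end{enumerate}
\end{pro}

\begin{proof}
Part (1) follows from $Q=Q_\xi\langle c\rangle$, Dedekind's law, and the existence of subgroups of every index between $Q_\xi$ and $Q$. For (2), note that $c^{p^i}$ induces a directed $p$-cycle on the $\langle c^{p^{i+1}}\rangle$-orbits inside each $\langle c^{p^i}\rangle$-orbit. The permutations preserving all these partitions and directed cycles form a $p$-group. By (1), it contains every $p$-subgroup of $\Sym(F)$ that contains the cycle induced by $c$.
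\end{proof}

\begin{pro}\label{coset}
Let $p$ be an odd prime. Let a $p$-group $Q$ act on two sets $F_0$ and $F_1$ of size $p^k$, and let $c\in Q$ act on each as a single cycle. Then for $\omega\in F_0$, every orbit of $Q_\omega$ on $F_1$ is an orbit of a subgroup of $\langle c\rangle$.
\end{pro}

\begin{proof}
Let $\zeta\in F_1$ and $B=\{z\in\ZZ_{p^k}\mid\zeta^{c^z}\in\zeta^{Q_\omega}\}$, so that $0\in B$. Put $U=\langle B\rangle$ and $W=\{w\mid B+w=B\}\le U$. It suffices to show that $W=U$, so suppose that $W<U$.

Consider the bipartite graph on the disjoint union of $F_0$ and $F_1$ whose edge set is the $Q$-orbit of $(\omega,\zeta)$. Here $\omega^{c^x}$ is adjacent to $\zeta^{c^y}$ exactly when $y-x\in B$. Call two vertices \emph{twins} if they have the same neighbours. The components correspond to the cosets of $U$, and the classes of twins on either side to the cosets of $W$.

Pass to the component of $\omega$ and identify twins. Replace $Q$ by the group induced by the stabilizer of the component, and $c$ by a suitable power. Now the graph is connected, has no twins, and has more than one vertex on each side. The group $Q$ is transitive on edges, and it is faithful on each side because there are no twins.

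If $Q$ were cyclic, the graph would be a perfect matching, which is not connected. So $Q$ has a normal subgroup $E\cong\ZZ_p^2$, by \cite[III.7.5]{Huppert}. Suppose that $E$ has an orbit of length $p^2$. This orbit is a block, so a power of $c$ acts on it as a $p^2$-cycle normalizing the regular group $E$. But $\AGL(2,p)\le\GL(3,p)$ has no element of order $p^2$ when $p$ is odd. Since $E$ is normal and faithful on each side, it follows that $|E_v|=p$ for every vertex $v$.

Suppose that $E_u\ne E_v$ for one edge $(u,v)\in F_0\times F_1$, and hence for all edges. Then $v^{E_u}=v^E$. So the neighbourhood of every vertex of $F_0$ is $E$-invariant, and the points of $v^E$ are twins, which is impossible. Thus $E_u=E_v$ for every edge. By connectedness $E_u$ fixes all vertices, a contradiction.
\end{proof}

\section{Pairs of Dihedral and Cyclic Permutation Groups}

In this section we compare two regular dihedral groups, and then their cyclic subgroups of index two. If $C=\langle c\rangle$ is cyclic, then $C_\sigma$ denotes its Hall $\sigma$-subgroup and $c_\sigma$ the $\sigma$-part of $c$. We write $C_p$ and $c_p$ when $\sigma=\{p\}$.

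\begin{lem}\label{soluble}
Let $n$ be odd, and let $G$ and $G'$ be transitive subgroups of a permutation group $X$, both homomorphic images of $\Dn$. Then $\langle G,(G')^x\rangle$ is soluble for some $x\in X$.
\end{lem}

\begin{proof}
Take a counterexample in which the sum of $|X|$ and the degree is least. Then $X$ is insoluble and
\begin{equation}\label{gen}
X=\langle G,(G')^x\rangle\quad\text{for all }x\in X.
\end{equation}
Let $C$ and $C'$ be the largest subgroups of odd order in $G$ and $G'$. Every subgroup of $C$ is normal in $G$, so $C$ is semiregular with one or two orbits, and likewise for $C'$. In particular the degree is not divisible by $4$.

Let $\mathcal B$ be a system of minimal blocks of size $m>1$, possibly with a single block, and let $K$ be the kernel of $X$ on $\mathcal B$. By minimality and \eqref{gen}, $X/K$ is soluble. So $K$ is insoluble. For $\Delta\in\mathcal B$, the stabilizer of $\Delta$ induces on it a primitive group $Y$, with the insoluble normal subgroup $K^\Delta$.

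If $m$ is odd, the stabilizer of $\Delta$ in $C$ is regular on $\Delta$. If $m$ is even, the stabilizer of $\Delta$ in $G$ is dihedral and regular on $\Delta$. Hence $Y$ is one of the almost simple groups in Proposition~\ref{prim}. Let $T$ be its socle. In both cases the subgroup of $C$ whose order is the odd part of $m$ fixes $\Delta$, and so lies in $K$, being normal in $G$. The same holds for $C'$.

We claim that there is an odd prime $\ell\mid m$ with two properties:
\begin{itemize}
\item[(i)] the subgroups $Z\le C$ and $Z'\le C'$ of order $\ell$ induce subgroups of $T$ on $\Delta$;
\item[(ii)] the semiregular subgroups of order $\ell$ in $T$ are conjugate in $T$.
\end{itemize}
For $T=\mathrm A_m$ any odd prime divisor of $m$ will do, since such a subgroup is normalized by an odd permutation. In case (3) of Proposition~\ref{prim}, take $\ell=11$ or $23$.

Let $T=\PSL(d,q)$ with $q=p^j$. If $p^{jd}-1$ has a primitive prime divisor $\ell$, then $\ell\mid m$ and $\ell\equiv1\pmod{jd}$. The Sylow $\ell$-subgroups of $Y$ are then cyclic and lie in $T$, as required. Otherwise, by Zsigmondy's theorem and since $4\nmid m$, we have $q^d=64$. For $\PSL(3,4)$ take $\ell=7$. For $\PSL(6,2)=Y$ take $\ell=3$: the fixed-point-free elements of order $3$ have minimal polynomial $t^2+t+1$ and so are conjugate. For $\PSL(2,8)$ take $\ell=3$: here $Z$ and $Z'$ are generated by cubes of elements of $K$, the index $|Y:T|$ divides $3$, and $T$ has cyclic Sylow $3$-subgroups. This proves the claim.

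Let $M$ consist of the elements of $K$ that induce an element of the socle on every block. Then $M\unlhd X$ and $Z,Z'\le M$. The last term of the derived series of $K$ lies in $M$ and induces the socle on every block. So $M$ is a subdirect product of nonabelian simple groups. By Scott's lemma~\cite{Scott}, $M=T_1\times\dots\times T_s$, and on each block one factor induces the socle while the others act trivially.

Let $V_i$ and $V_i'$ be the projections of $Z$ and $Z'$ to $T_i$. They are conjugate in $T_i$, by (ii) applied to a block moved by $T_i$. Hence $V=\prod V_i$ and $V'=\prod V_i'$ satisfy $V=(V')^x$ for some $x\in M$. Now $G$ normalizes $Z$ and permutes the $T_i$, so it normalizes $V$. Similarly $G'$ normalizes $V'$. By \eqref{gen}, $V$ is a nontrivial abelian normal subgroup of $M$, which is absurd.
\end{proof}

Let $C$ and $C'$ be semiregular cyclic groups of odd order $n$ on a set $\Omega$, with the same orbits, and put $Y=\langle C,C'\rangle$. We call $(C,C')$ an \emph{aligned pair} if $Y$ is soluble and $\langle C_\sigma,C'_\sigma\rangle$ is a $\sigma$-group for every set $\sigma$ of primes. A point $\omega$ is \emph{adapted} if $\omega^{C_\sigma}=\omega^{C'_\sigma}$ for every $\sigma$.

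\begin{lem}\label{align}
Let $n\geq3$ be odd, and let $G$ and $G'$ be regular subgroups of a permutation group $A$, both isomorphic to $\Dn$. After replacing $G'$ by a conjugate in $A$, their cyclic subgroups $C$ and $C'$ of order $n$ form an aligned pair, and each of the two orbits of $C$ contains an adapted point.
\end{lem}

\begin{proof}
By Lemma~\ref{soluble} we may assume that $X=\langle G,G'\rangle$ is soluble. Let $L\ge C$ be a Hall $2'$-subgroup of $X$, and conjugate $G'$ so that $C'\le L$. As $L$ has odd order it is intransitive, so $L$, $C$ and $C'$ have the same two orbits.

Choose a Hall system $(L_\sigma)$ of $L$ that reduces into $C$. By Proposition~\ref{hall}, after conjugating $G'$ by an element of $L$, it reduces into $C'$ as well. Then $C_\sigma,C'_\sigma\le L_\sigma$, so the pair is aligned. By the same proposition, each orbit contains a point $\omega$ such that the system reduces into $L_\omega$. Then $|\omega^{L_\sigma}|$ is the $\sigma$-part of $|L:L_\omega|=n$. Hence $\omega^{C_\sigma}=\omega^{L_\sigma}=\omega^{C'_\sigma}$.
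\end{proof}

\begin{lem}\label{sylow}
Let $(C,C')$ be an aligned pair of order $n$. Let $p$ be a prime divisor of $n$ such that $p\nmid q-1$ for all primes $q\mid n$. Then there is a $p$-subgroup $W$ of $\Sym(\Omega)$ that contains $C_p$ and $C'_p$, has the same orbits as each of them, and is normalized by every permutation normalizing $C_p$ or $C'_p$. Moreover, $Y$ has a normal Sylow $p$-subgroup.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $Y$ containing $C_p$ and $C'_p$. For $\xi\in\Omega$ take a maximal chain $\{\xi\}=\Delta_0\subset\dots\subset\Delta_s=\xi^Y$ of blocks of $Y$. The stabilizer of $\Delta_j$ acts primitively on the images of $\Delta_{j-1}$ inside $\Delta_j$. The induced group is soluble and has a regular cyclic subgroup of odd order. By Proposition~\ref{prim} it lies in $\AGL(1,q_j)$, where $q_j=|\Delta_j|/|\Delta_{j-1}|$ is prime.

Therefore the index $|P_{\Delta_j}:P_{\Delta_{j-1}}|$ of setwise stabilizers is $1$ if $q_j\ne p$, and at most $p$ if $q_j=p$. So $|\xi^P|\le|C_p|$, and $P$, $C_p$ and $C'_p$ have the same orbits.

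For each such orbit $F$, let $W_F$ be a Sylow $p$-subgroup of $\Sym(F)$ containing $P^F$. By Proposition~\ref{chain}(2), $W_F$ is determined by $C_p$ alone, and also by $C'_p$ alone. So $W=\prod_FW_F$ has the stated properties. It is normalized by $C$ and $C'$, and hence $P=W\cap Y\unlhd Y$.
\end{proof}

For the rest of this section, $(C,C')$ is an aligned pair of order $n$ with generators $c$ and $c'$, and $\omega_0$ is an adapted point. Let $p^k$ be the exact power of a prime $p$ dividing $n$. Apply Proposition~\ref{chain}(1) to $\langle C_p,C_p'\rangle$ acting on $\omega_0^{C_p}$. This gives integers $m_{p,i}$ coprime to $p$ with
\begin{equation}\label{digits}
\omega_0^{\,c_p^{p^i}}=\omega_0^{\,(c'_p)^{m_{p,i}p^i}}\qquad(0\le i<k).
\end{equation}
Fix any such choice, and let $f$ be the generalized multiplier of $\ZZ_n$ given by the $m_{p,i}$.

Let $\rho$ be the set of primes whose square divides $n$. We call the pair \emph{split} if $Y$ has a normal Sylow $r$-subgroup $Q^{(r)}$ for every $r\in\rho$. If $Q$ is a normal Sylow $r$-subgroup of $Y$, then its orbits are those of $C_r$, and also those of $C'_r$. So the subgroups $Q(\xi,i)$ are defined for all $\xi\in\Omega$, and $Q(\xi,i)^y=Q(\xi^y,i)$ for $y\in Y$.

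In a split pair, we call a point $\omega_1$ \emph{centred} if the following holds for every $r\in\rho$, with $Q=Q^{(r)}$:
\begin{equation}\label{centred}
\begin{gathered}
\text{if }\xi\in\omega_1^{C_{\rho'}}\text{ and }Q(\xi,i)\text{ is conjugate in }Q\text{ to }Q(\omega_0,i),\\
\text{then }Q(\xi,i)=Q(\omega_0,i).
\end{gathered}
\end{equation}

\begin{lem}\label{centre}
Let $(C,C')$ be split. Then $\omega_0$ is centred. Moreover, every orbit of $Y$ that contains an adapted point contains one that is also centred.
\end{lem}

\begin{proof}
Let $r\in\rho$, $Q=Q^{(r)}$, $B=C_{\rho'}$ and $H=\langle C_{\rho'},C'_{\rho'}\rangle$. Suppose that $u\in B$ and that $Q(\omega_0,i)^u$ is conjugate in $Q$ to $Q(\omega_0,i)$. Since $Q=Q(\omega_0,i)C_r$, the conjugating element can be taken to be some $v\in C_r$. Then $uv^{-1}$ normalizes $Q(\omega_0,i)$, and so does its power $u$. Thus $\omega_0$ is centred.

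Now let $\omega_1$ be adapted. Choose $i\geq0$ as large as possible such that $Q(\xi,i)$ is conjugate in $Q$ to $D=Q(\omega_0,i)$ for some $\xi=\omega_1^u$ with $u\in B$. The group $H_\xi$ normalizes $Q(\xi,i)$. We show that it also normalizes $D$. Since $\omega_0$ is adapted, each $h\in H_\xi$ can be written as $h=h_0u_1$ with $h_0\in H_{\omega_0}$ and $u_1\in B$. Then $D^h=D^{u_1}$ is conjugate in $Q$ to $Q(\xi,i)^h=Q(\xi,i)$, and hence to $D$. So $D^h=D$ by the first paragraph.

As $H$ is a $\rho'$-group, Proposition~\ref{glaub} gives $g\in C_Q(H_\xi)$ with $Q(\xi^g,i)=D$. Put $\omega_1^*=\xi^{gu^{-1}}=\omega_1^{ugu^{-1}}$.

The point $\omega_1^*$ is fixed by $H_{\omega_1}$. Also $|H:H_{\omega_1}|=|B|$ and $B$ is semiregular, so $\omega_1^*$ and $\omega_1$ have the same stabilizer in $H$. Hence $(\omega_1^*)^{C_\sigma}=(\omega_1^*)^{C'_\sigma}$ for $\sigma\subseteq\rho'$. Since $C_q$ and $C'_q$ have the same orbits for each $q\in\rho$, the point $\omega_1^*$ is adapted.

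Next let $\eta=\xi^{gu_2}$ with $u_2\in B$, and suppose that $Q(\eta,j)$ is conjugate in $Q$ to $Q(\omega_0,j)$. As $\eta$ lies in the $Q$-orbit of $\xi^{u_2}$, we have $j\le i$. Therefore $Q(\xi^g,j)=Q(\omega_0,j)$, and $Q(\eta,j)=Q(\omega_0,j)^{u_2}$. By the first paragraph this equals $Q(\omega_0,j)$. So $\omega_1^*$ satisfies \eqref{centred} for the prime $r$.

Finally, $\omega_1$ was moved by an element of $Q$, and $Q$ centralizes $Q^{(q)}$ for the other primes $q\in\rho$. Condition \eqref{centred} for those primes is therefore unaffected, and we may treat the primes of $\rho$ one at a time.
\end{proof}

\begin{lem}\label{key}
Let $(C,C')$ be split, and let $\omega_1$ be adapted and centred. Then for all $x,y\in\ZZ_n$,
\begin{equation}\label{star}
\omega_1^{\,c^{y-x}}\ \text{ and }\ \omega_1^{\,(c')^{f(y)-f(x)}}\ \text{ lie in the same orbit of }Y_{\omega_0}.
\end{equation}
\end{lem}

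\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Note that when $n$ is square-free, every aligned pair is split and every point is centred.

If $\rho\ne\emptyset$, let $\pi=\rho$. Otherwise let $\pi$ consist of the largest prime divisor of $n$. For each $r\in\pi$ the group $Y$ has a normal Sylow $r$-subgroup $Q^{(r)}$, by hypothesis or by Lemma~\ref{sylow}. Moreover \eqref{centred} holds for each $r\in\pi$, with $\pi'$ in place of $\rho'$. Indeed, if $n$ is square-free then $Q(\omega_0,i)$ has index at most $r$ and is normal in $Q$.

Put $B=C_{\pi'}$, $B'=C'_{\pi'}$ and $H=\langle B,B'\rangle$. The order of $B$ is square-free and less than $n$. Take the generators
\[
u=c_{\pi'},\qquad u'=\prod_{p\mid n,\ p\notin\pi}(c'_p)^{m_{p,0}}
\]
of $B$ and $B'$, so that $\omega_0^{u_p}=\omega_0^{u'_p}$ for all $p$. Fix $x$ and $y$, and put
\[
d=y-x,\qquad d'=f(y)-f(x),\qquad \xi=\omega_1^{u^d},\qquad \xi'=\omega_1^{(u')^d}.
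\]
The two points in \eqref{star} are then $\xi^{c_\pi^d}$ and $(\xi')^{(c'_\pi)^{d'}}$. Let $L=\langle H_{\omega_0},H_\xi\rangle$.

\medskip
\noindent{\bf Claim 1:} Some $h\in\langle B\cap L,B'\cap L\rangle$ fixes $\omega_0$ and sends $\xi$ to $\xi'$.

Since $\omega_0$ and $\omega_1$ are adapted, $B$ and $B'$ induce an aligned pair on $\omega_0^B\cup\omega_1^B$, in which both points are adapted. For the generators $u,u'$ the multiplier is the identity. By induction, $\xi'\in\xi^{H_{\omega_0}}\subseteq\xi^L$.

Both $B$ and $B'$ are regular on $\omega_0^H$, so $B\cap L$ and $B'\cap L$ both have order $|L:H_{\omega_0}|$. As $|B|$ is square-free, $B\cap L=B_\sigma$ and $B'\cap L=B'_\sigma$ for some set $\sigma$ of prime divisors of $|B|$. Let $\tau$ be the set of the remaining ones. The groups $B$ and $B'$ are also regular on $\xi^H$, and $H_\xi\le L$. Hence the set $\Lambda=\xi^L$ is an orbit of $B_\sigma$ and of $B'_\sigma$.

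Put $\eta=\omega_1^{u_\tau^d}$ and $\eta'=\omega_1^{(u'_\tau)^d}$. Then $\xi=\eta^{u_\sigma^d}$ and $\xi'=(\eta')^{(u'_\sigma)^d}$, so $\eta,\eta'\in\Lambda$. Both points also lie in $\omega_1^{B_\tau}=\omega_1^{B'_\tau}$, which meets the $B_\sigma$-orbit $\Lambda$ in only one point. Thus $\eta=\eta'$. For $\nu\subseteq\sigma$ we now have
\[
\eta^{B_\nu}=\Lambda\cap\omega_1^{B_{\nu\cup\tau}}=\Lambda\cap\omega_1^{B'_{\nu\cup\tau}}=\eta^{B'_\nu}.
\]
So $B_\sigma$ and $B'_\sigma$ induce an aligned pair on $\omega_0^{B_\sigma}\cup\Lambda$, in which $\omega_0$ and $\eta$ are adapted. By induction, some $h\in\langle B_\sigma,B'_\sigma\rangle$ fixes $\omega_0$ and sends $\eta^{u_\sigma^d}=\xi$ to $\eta^{(u'_\sigma)^d}=\xi'$. This proves Claim~1.

\medskip
\noindent{\bf Claim 2:} For each $r\in\pi$, some $g_r\in Q^{(r)}$ fixes $\omega_0$ and sends $\xi^{c_r^d}$ to $\xi^{h(c'_r)^{d'}h^{-1}}$.

Write $Q=Q^{(r)}$ and $\zeta=\xi^{c_r^d}$. By Proposition~\ref{coset}, the orbit $\zeta^{Q_{\omega_0}}$ is the orbit of $\zeta$ under $\langle c_r^{r^i}\rangle$ for some $i$. Then $Q_{\omega_0}\le Q(\zeta,i)$, so $Q(\zeta,i)$ equals $D=Q(\omega_0,i)$. By \eqref{centred}, $Q(\xi,i)=D$ as well. In particular $c_r^d$ normalizes $D$.

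We first show that
\begin{equation}\label{cosets}
D(c'_r)^{d'}=Dc_r^d.
\end{equation}
Let $x_j$ and $y_j$ be the digits in base $r$ of the $r$-components of $x$ and $y$. If all these digits agree there is nothing to prove. Otherwise let $v$ be the least index with $x_v\ne y_v$. Then
\[
c_r^d=\prod_{j\ge v}\bigl(c_r^{r^j}\bigr)^{y_j-x_j},\qquad
(c'_r)^{d'}=\prod_{j\ge v}\bigl((c'_r)^{m_{r,j}r^j}\bigr)^{y_j-x_j}.
\]
If $v\ge i$, both elements lie in $D$. If $v<i$, then $Q(\omega_0,v)=D\langle c_r^d\rangle$ normalizes $D$ and contains every factor in the two products. By \eqref{digits}, corresponding factors are equal in $Q(\omega_0,v)/D$. This proves \eqref{cosets}.

Since $D=Q(\omega_0,i)=Q(\xi,i)$, it is normalized by $H_{\omega_0}$ and $H_\xi$, and hence by $L$. So $L$ permutes the right cosets of $D$ in $Q$ by conjugation. Each of these cosets contains a power of $c_r$, so $B\cap L$ fixes all of them. Each also contains a power of $c'_r$, so $B'\cap L$ fixes all of them. By Claim~1, so does $h$. Now \eqref{cosets} gives $h(c'_r)^{d'}h^{-1}\in Dc_r^d$, and therefore
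\[
\xi^{h(c'_r)^{d'}h^{-1}}\in\xi^{Dc_r^d}=\zeta^{\langle c_r^{r^i}\rangle}=\zeta^{Q_{\omega_0}}.
\]
This proves Claim~2.

\medskip
Let $g=\prod_{r\in\pi}g_r$. For each $r\in\pi$, the element $c_r^dg_r\cdot h(c'_r)^{-d'}h^{-1}$ lies in $Q^{(r)}$ and fixes $\xi$. The groups $Q^{(r)}$ commute with each other, so the product $c_\pi^dg\cdot h(c'_\pi)^{-d'}h^{-1}$ fixes $\xi$. Hence
\[
\xi^{c_\pi^dgh}=\xi^{h(c'_\pi)^{d'}}=(\xi')^{(c'_\pi)^{d'}}.
\]
As $gh$ fixes $\omega_0$, this is \eqref{star}.
\end{proof}

\section{Proofs of the Main Theorems}

We begin with graphs that admit no isomorphism by a product map. In the isomorphism below, a carry in the coordinate $\ZZ_{r^2}$ is compensated by a multiplier of order $r$ in the coordinate $\ZZ_p$.

\begin{lem}\label{wild}
Let $n$ be odd and not tame. Then $\Dn$ has two isomorphic Cayley graphs, with connection sets consisting of reflections, that are not isomorphic by a product map.
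\end{lem}

\begin{proof}
Choose primes $r$ and $p$ with $r^2p\mid n$ and $r\mid p-1$. Assume first that $n=r^2p$, and write $\ZZ_n=\ZZ_{r^2}\times\ZZ_p$. Let $\lambda\in\ZZ_p^*$ have order $r$. Put $S_0=T_0=\emptyset$ and
\begin{align*}
S_1&=(\{0\}\times\ZZ_p)\cup\{(1+ry,\lambda^y)\mid y\in\ZZ_r\},\\
T_1&=(\{0\}\times\ZZ_p)\cup\{(1-ry,\lambda^y)\mid y\in\ZZ_r\}.
\end{align*}
Both graphs are connected. Define $g(h_0+rh_1)=h_0-rh_1$ for $0\le h_0,h_1<r$. Then
\[
g(h+1+ry)-g(h)=\begin{cases}1-r(y+2)&\text{if }h\equiv-1\pmod r,\\ 1-ry&\text{otherwise.}\end{cases}
\]
Put $\mu_e(h)=\lambda^2$ if $h\equiv e-1\pmod r$, and $\mu_e(h)=1$ otherwise. The formula shows that $(e,h,x)\mapsto(e,g(h),\mu_e(h)x)$ is an isomorphism from $\Cay(\Dn,S)$ to $\Cay(\Dn,T)$.

Suppose that a product map $(e,h,x)\mapsto(e,u_e(h),v_e(x))$ is an isomorphism. In either graph, consider the edges between $\{(0,h)\}\times\ZZ_p$ and $\{(1,h')\}\times\ZZ_p$. They form a complete bipartite graph if $h'=h$ and a perfect matching if $h'\equiv h+1\pmod r$, and there are none otherwise. So $u_0=u_1=u$, say. For all $h$ and $y$ there is $z\in\ZZ_r$ with
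\[
u(h+1+ry)-u(h)=1-rz,\qquad v_1(x+\lambda^y)=v_0(x)+\lambda^z\quad(x\in\ZZ_p).
\]
The second equation shows that $z=z(y)$ does not depend on $h$. The first, with $y=0$, shows that $u$ is affine with slope $1-rz(0)$. Hence $z(y)=z(0)-y$, and
\[
v_1(x+\lambda^y)-v_1(x+1)=\lambda^{z(0)}(\lambda^{-y}-1)\quad\text{for all }x,y.
\]
Taking $y=1$, we see that $v_1$ is affine. Its slope is then $-\lambda^{z(0)-y}$ for every $y\ne0$. As $r\ge3$, this is impossible.

For general $n$, place $S$ and $T$ in the subgroup $\langle a^{n/(r^2p)},b\rangle$. The two graphs are disjoint unions of copies of the previous ones, so they are isomorphic. Suppose that a product map is an isomorphism between them. After composing with a power of $R(a)$, it maps the component of $1$ to the component of $1$. It then restricts to a product map between these components, which we have excluded.
\end{proof}

The next lemma translates Section~3 into a statement about digraphs. Put $G=R(\Dn)$, $c=R(a)$, $C=\langle c\rangle$ and $\Omega_e=\{e\}\times\ZZ_n$.

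\begin{lem}\label{translate}
Let $n\geq3$ be odd and $\Gamma=\Cay(\Dn,S)\cong\Cay(\Dn,T)$. Then $\Aut(\Gamma)$ has a regular dihedral subgroup $G'$, whose cyclic subgroup $C'$ of order $n$ has a generator $c'$, with the following properties.
\begin{enumerate}
\item $(C,C')$ is an aligned pair, and each of $\Omega_0$, $\Omega_1$ contains an adapted point.
\item Let $\omega_0\in\Omega_0$ and $\omega_1\in\Omega_1$. Let $f$ be a generalized multiplier such that, for all $x,y\in\ZZ_n$, statement \eqref{star} holds both as written and with $\omega_1$ replaced by $\omega_0$. Then, for suitable $s$ and $t$, the map \eqref{affine} is an isomorphism from $\Gamma$ to $\Cay(\Dn,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi$ be an isomorphism from $\Cay(\Dn,T)$ to $\Gamma$, and let $G'=\phi^{-1}G\phi$. Following $\phi$ by an automorphism of $\Gamma$ replaces $G'$ by a conjugate, so we may arrange (1) by Lemma~\ref{align}. Then $\phi$ fixes or interchanges $\Omega_0$ and $\Omega_1$. Replacing $\phi$ by $R(b)\phi$ if necessary, we may assume that it fixes them. Put $c'=\phi^{-1}c\phi$.

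For (2), write $\omega_0=(0,w)=(0,w')^\phi$ and $\omega_1=(1,w+s)=(1,w'+t)^\phi$. By \eqref{arcs}, the sets of all $z$ such that $\Gamma$ has an arc from $\omega_0$ to
\[
\omega_0^{c^z},\qquad\omega_0^{(c')^z},\qquad\omega_1^{c^z},\qquad\omega_1^{(c')^z}
\]
are $S_0$, $T_0$, $S_1-s$ and $T_1-t$, respectively. The group $Y_{\omega_0}$ preserves the set of out-neighbours of $\omega_0$. So \eqref{star} shows that $f$ is an isomorphism from $\Circ(S_0,S_1-s)$ to $\Circ(T_0,T_1-t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be tame and $\Cay(\Dn,S)\cong\Cay(\Dn,T)$. Take $(C,C')$ as in Lemma~\ref{translate}, and an adapted point $\omega_0\in\Omega_0$. By tameness, Lemma~\ref{sylow} applies to every prime in $\rho$, so the pair is split. By Lemma~\ref{centre}, $\omega_0$ is centred, and $\Omega_1$ contains an adapted centred point $\omega_1$. Lemma~\ref{key} applies to both points, with the same $f$. Now Lemma~\ref{translate}(2) yields a generalized affine isomorphism. Thus (4) implies (1).

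Statement (1) implies (2) by the remark following \eqref{affine}, and it clearly implies (3). It remains to show that (2) and (3) both fail when $n$ is not tame.

Let $n$ be even. We use the prism $\Cay(\Dn,S)$ with $S=\{a,a^{-1},b\}$, as in \cite{XFZ}. The map $(e,x)\mapsto(e+x\bmod2,\,x)$ is an isomorphism onto $\Cay(\Dn,T)$, where $T=\{ba,ba^{-1},b\}$. Since $|S_0|=2$ and $T_0=\emptyset$, both (2) and (3) fail.

Let $n$ be odd and not tame, and take $S$ and $T$ from Lemma~\ref{wild}. Then (3) fails. Suppose that $\Circ(\emptyset,S_1-s)\cong\Circ(\emptyset,T_1-t)$. Loops occur at all vertices of both structures or at none. So Proposition~\ref{muz} gives an isomorphism $f$ that is a generalized multiplier. Then \eqref{affine} is a product map and an isomorphism, a contradiction. So (2) fails too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wreath}]
We show that $\Gamma$ is a CI-digraph if either conclusion fails. Let $\Gamma\cong\Cay(\Dn,T)$, and take $G'$, $C'$ and $c'$ as in Lemma~\ref{translate}. It is enough to satisfy the hypothesis of Lemma~\ref{translate}(2) with $f$ a multiplication by a unit, since \eqref{affine} is then an automorphism of $\Dn$ sending $S$ to $T$.

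Suppose that (1) fails. For $r\in\rho$, the group $C_r$ is then a Sylow subgroup of $\Aut(\Gamma)$. As the pair is aligned, $C'_r=C_r$. This subgroup is central in $Y$, so the pair is split. In \eqref{digits} we may take all $m_{r,i}$ equal, and then $f$ is multiplication by a unit. Lemmas~\ref{centre} and~\ref{key} now give what is needed.

Suppose that (2) fails, and let $X=\langle G,G'\rangle$. We prove, by downward induction on the prime divisor $p$ of $n$, that $c'_p$ acts on each $\Omega_e$ as a power of $c_p$.

Let $\sigma$ be the set of primes not exceeding $p$. By induction $C_{\sigma'}$ commutes with $C'$. Translating the $C_\sigma$-orbits of adapted points by $C_{\sigma'}$, we see that $C_\sigma$ and $C'_\sigma$ have the same orbits. They therefore form an aligned pair, to which Lemma~\ref{sylow} applies with the prime $p$. The resulting group $W$ is normalized by $G$ and $G'$. So $P=W\cap X$ is a normal $p$-subgroup of $X$ that contains $C_p$ and $C'_p$ and has the same orbits as they do.

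The set $U=\{g\in\Dn\mid P_g=P_1\}$ is a block of $X$ containing the vertex $1$, and hence is a subgroup of $\Dn$. Let $Z\le\langle a\rangle$ have order $p$. On each orbit of $P$, the centre of the induced group is nontrivial and lies in the regular abelian group induced by $C_p$. So $R(Z)$ is central in $P$, and $Z\le U$.

If $s\in S\setminus U$, then $P_1$ moves $s$, because $|P_1|=|P_s|$. By Proposition~\ref{coset} we get $sZ\subseteq s^{P_1}\subseteq S$. Thus $S\setminus U$ is a union of cosets of $Z$. Since (2) fails, $\langle a\rangle\le U$. This means that $P_1$ fixes $\Omega_0$ pointwise, so $P=P_1C_p$ induces the same group on $\Omega_0$ as $C_p$ does. Conjugating by $R(b)$ gives the same conclusion for $\Omega_1$, and completes the induction.

It follows that $(c')^m$ agrees with $c$ on $\Omega_0$ for some unit $m$. For every $z$, the element $c^{-z}(c')^{mz}$ fixes $\Omega_0$ pointwise and sends $\omega^{c^z}$ to $\omega^{(c')^{mz}}$ for each vertex $\omega$. So the hypothesis of Lemma~\ref{translate}(2) holds with $f(x)=mx$.
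\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $\Gamma$ is not a CI-digraph. By Theorem~\ref{wreath}(1), $n$ is not square-free. Take $Z$ and $U$ as in Theorem~\ref{wreath}(2). If $\Gamma$ is connected, then $S\not\subseteq U$, so $S$ contains a coset of $Z$. Finally, by \cite[Proposition~2.6]{XFZ}, a digraph with such subgroups $Z$ and $U$ is non-normal provided that $y^x\ne y^{-1}$ for some $x\notin U$ and $y\in Z$. This holds for $x=a$ and any $y\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exotic}]
Write $\ZZ_n=\ZZ_{r^2}\times M$ with $M=\ZZ_{p_1}\times\ZZ_{p_2}\times\ZZ_{p_3}$, and let $\lambda_i\in\ZZ_{p_i}^*$ have order $r$. For $j\in\ZZ_r$ put
\[
B_j=\{\pm(\lambda_1^{y_1},\lambda_2^{y_2},\lambda_3^{y_3})\mid y_1,y_2,y_3\in\ZZ_r,\ 3y_1-3y_2+y_3=j\}.
\]
These sets have equal size and are pairwise disjoint, since $-1$ is not a power of $\lambda_1$. Define $S_0=\{0\}\times B_0$, $T_0=\{0\}\times B_6$ and
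\[
S_1=T_1=(\{0\}\times M)\cup\bigcup_{i=1}^3\{(i+ry,x)\mid y\in\ZZ_r,\ x\in M,\ x_i=\lambda_i^y\}.
\]
Both connection sets are inverse-closed, and $S_0\neq T_0$ because $r\ge5$.

Let $g(h)=h+rh^3$, a permutation of $\ZZ_{r^2}$, and let $\delta_i(h)=(h+i)^3-h^3\in\ZZ_r$. Define
\[
F(e,h,x)=\bigl(e,\ g(h),\ (\lambda_i^{\delta_i(h-ei)}x_i)_{i=1,2,3}\bigr).
\]
Since $g(h+i+ry)-g(h)=i+r(y+\delta_i(h))$, the map $F$ preserves the edges between $\Omega_0$ and $\Omega_1$. For $e=0$ and $e=1$, the expression
\[
3\delta_1(h-e)-3\delta_2(h-2e)+\delta_3(h-3e)
\]
is a third difference of $h^3$, and so equals $6$. Hence $F$ sends the edges of $\Cay(\Dn,S)$ inside $\Omega_e$ to those of $\Cay(\Dn,T)$. Thus the two graphs are isomorphic.

Suppose that a generalized affine map sends $S$ to $T$. Then $f(S_0)=T_0$, and the map $\psi(z)=f(z-s)+t$ preserves $S_1$. On $\ZZ_{r^2}$ let $f$ have coefficients $m_0,m_1$, and let $\psi$ induce $\psi_r$. On $\ZZ_{p_i}$ the map $\psi$ induces $x\mapsto\nu_ix+\tau_i$, and $f$ induces $x\mapsto\nu_ix$.

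The fibre of $S_1$ over $h\in\ZZ_{r^2}$ is $M$ if $h=0$. It is defined by fixing the $i$th coordinate if $h\equiv i\pmod r$ with $1\le i\le3$, and it is empty otherwise. Therefore $\psi_r(0)=0$, and $\psi_r(i+ry)=i+rz$, where $\nu_i\lambda_i^y+\tau_i=\lambda_i^z$. Summing the last equation over $y$ gives $\tau_i=0$. So $\nu_i=\lambda_i^{\alpha_i}$ for some $\alpha_i\in\ZZ_r$, and
\[
\psi_r(i+ry)=i+r(y+\alpha_i).
\]
This forces $m_0\equiv m_1\equiv1\pmod r$. Writing $m_0=1+rj$, we see that $f$ acts on $\ZZ_{r^2}$ as multiplication by $1+rj$. So does $\psi_r$, as it fixes $0$. Thus $\alpha_i=ij$, and $3\alpha_1-3\alpha_2+\alpha_3=0$. It follows that $f(S_0)=S_0\ne T_0$, a contradiction.
\end{proof}

\end{document}
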